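\documentclass[oneside]{amsbook}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{section}{chapter}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\ab}{\mathbf{ab}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\G}{\Gamma^1_n}
\newcommand{\To}{\longrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
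\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\frontmatter
\title{On the proper homotopy classification of $A^2_n$-polyhedra with any number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify locally compact $A^2_n$-polyhedra up to proper homotopy by algebraic data, for every $n\geq2$ and every space of ends. Muro did this for $n\geq3$ and at most three ends, using a chain complex and a Steenrod invariant. We also find the exact range of a classification of that form: it exists if and only if either $n=2$ and there are at most two ends, or $n\geq3$ and there are at most four ends.
\end{abstract}

\maketitle
\tableofcontents

\chapter*{Introduction}

An $A^2_n$-polyhedron is an $(n-1)$-connected $CW$-complex of dimension at most $n+2$, where $n\geq2$. J. H. C. Whitehead showed that the homotopy type of a compact one is determined by its homology and one cohomology class, the Pontrjagin invariant if $n=2$ and the Steenrod invariant if $n\geq3$, see \cite{Wh49,Wh50}.

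In proper homotopy theory the base point becomes a tree $T$ with the same ends as the space, and connectivity is understood in the proper sense \cite{BQ}. The cellular chains $\cc_*X$ and the homology $\hh_*X$ are modules over a category $\ab(T)$ of controlled free abelian groups. Homology modules can have projective dimension $2$. For this reason proper Moore spaces are not determined by their homology \cite{ADMQ}, and Whitehead's construction does not carry over.

Let $\G$ be Whitehead's quadratic functor if $n=2$ and reduction mod $2$ if $n\geq3$. For $n\geq 3$ and trees with at most three ends, Muro \cite{Mu} constructed a natural class
\begin{equation*}\tag{a}
\wp(X)\in H^{n+2}(X,\G\hh_nX)
\end{equation*}
and proved that the pairs $(\cc_*X,\wp(X))$ classify proper homotopy types of $A^2_n$-polyhedra. His proof uses the finite representation type of $\ab(T)\otimes\Z/2$, established in \cite{Mu03}. He suggested that the tame case of four ends might be within reach, and regarded the unstable case $n=2$ and the case of five or more ends as inaccessible because of their representation theory. We know of no later progress on these cases.

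This paper treats all of them. We first give a classification with no restriction on $n$ or $T$. The coefficient module in (a) is replaced with a controlled version $E_T(\hh_nX)$ of the chain complex of an Eilenberg--Mac Lane space, and (a) with a chain homotopy class
\begin{equation*}\tag{b}
\phi_X\colon\cc_*X\To E_T(\hh_nX).
\end{equation*}
The pairs $(\cc_*X,\phi_X)$ classify proper homotopy types, see Theorem \ref{general}.

We then decide when (b) can be simplified to a class of the form (a). This is our main result, Theorem \ref{main}. A natural class (a) yielding the classification exists exactly in the following cases.
\begin{center}
\medskip
\begin{tabular}{|c|c|c|}
\hline
number of ends & $n=2$ & $n\geq3$\\
\hline
$1$ or $2$ & yes & yes \cite{Mu}\\
$3$ & no & yes \cite{Mu}\\
$4$ & no & yes\\
$\geq5$, possibly infinite & no & no\\
\hline
\end{tabular}
\medskip
\end{center}
As a consequence Muro's chain cup-product vanishes for one or two ends, which answers a question in \cite[Section 4.1]{Mu}. One part of the classification by (a) survives beyond its range. For $n\geq3$ and any finite number of ends, the number of proper homotopy types with a given chain complex is still the number predicted by (a). For $n=2$ and at least three ends even this fails, see Theorem \ref{count}. We do not know whether the count holds for $n\geq3$ and infinitely many ends.

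Chapter \ref{ch1} recalls the obstruction theory of \cite{Ba,BQ,Mu} and the language of trees of groups, which goes back to \cite{FTW}. Chapter \ref{ch2} contains the general classification. Recording the map to a Postnikov section is a classical idea; see \cite{BB} for a use of the chains of such a section in dimension four. In Chapter \ref{ch3} we show that for $m$ ends all obstructions come from finitely generated representations of the $m$-subspace quiver. This reduction is inspired by the decomposition over fields in \cite{Mu03}, but it is functorial, works over $\Z$, and needs no classification of modules. That is what makes the case $n=2$ tractable.

The main theorem is proved in Chapter \ref{ch4}, using algebraic results which we postpone to Chapter \ref{ch5}. In the stable range the issue is whether representations over $\FF_2$ can be lifted together with all their morphisms. The two negative results have antecedents in \cite{Mu}. It is shown there that with three or more ends no invariant (a) is compatible with the cup-product, and that some degree $2$ Moore spaces are not co-H-spaces, compare Remark \ref{credit}. The Fano plane is used there to show that a splitting needed in the construction of (a) fails for seven ends. We use the same configuration to rule out every invariant (a) for five ends.

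\mainmatter

\chapter{Proper homotopy theory and trees of groups}\label{ch1}

In this chapter we state the known results that we use, and we describe controlled modules by diagrams of abelian groups. Throughout, $n\geq2$ and $T$ is a locally compact, non-compact tree with space of ends $\F(T)$.

\section{Obstruction theory}\label{obs}

An object $\Z\gen{A}_\alpha$ of $\ab(T)$ is a free abelian group with a proper map $\alpha\colon A\to T$ on its basis. A morphism $\varphi\colon\Z\gen{A}_\alpha\to\Z\gen{B}_\beta$ is a \emph{controlled} homomorphism: if $\alpha(a_k)$ tends to an end and $b_k$ occurs in $\varphi(a_k)$, then $\beta(b_k)$ tends to the same end. A \emph{module} is an additive functor $\ab(T)^{op}\to\mathbf{Ab}$, and representable modules are called finitely generated (f.~g.) free. Morphisms between f.~g. free modules have f.~g. free kernels, see \cite{ACMQ} and \cite[Section 1.2]{Mu}. So finitely presented (f.~p.) modules have f.~g. free resolutions of length $2$.

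For an abelian group $A$ we put $\Gamma^1_2A=\Gamma A$, and $\G A=A/2$ if $n\geq3$. For modules, $\Gamma^1_2$ is the functor $\Gamma_T$ of \cite[Section 2.2]{Mu}, which is described in Lemma \ref{dictionary} below, and $\G=-\otimes\Z/2$ if $n\geq3$. Let $\K_n(T)$ be the homotopy category of complexes in $\ab(T)$ concentrated in degrees $n$, $n+1$, $n+2$, and write
$$\HH(C,C')=H^{n+2}(C,\G H_nC').$$
We identify each f.~p. module with a resolution beginning in degree $n$. Then f.~p. modules form a full subcategory of $\K_n(T)$, on which $\HH(\MM,\MM')=\Ext^2(\MM,\G\MM')$.

From now on an \emph{$A^2_n$-polyhedron} is a complex obtained from $T$ by attaching locally finite families of cells of dimensions $n$, $n+1$ and $n+2$ along proper maps under $T$. Their proper homotopy category under $T$ is $\mathbf{A}^2_n(T)$. We need the following facts, which are found in \cite[Sections 1.3, 2.3 and 2.5]{Mu} and rest on \cite{Ba,BQ}.
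\begin{enumerate}
\item Each object of $\K_n(T)$ is the cellular complex $\cc_*X$ of an $A^2_n$-polyhedron. A map which induces an isomorphism in $\K_n(T)$ is a proper homotopy equivalence.
\item The image of the morphism of proper homotopy modules $\Pi_{n+1}X^n\to\Pi_{n+1}X^{n+1}$ is naturally $\G\hh_nX$. The isomorphism $\Pi_{n+1}X^n\cong\G\cc_nX$ is given, sphere by sphere, by the classical one.
\item Let $f$ and $g$ be the attaching maps of the top cells of $X$ and $Y$. A chain map $\xi\colon\cc_*X\to\cc_*Y$ is induced in degrees $\leq n+1$ by a map $h\colon X^{n+1}\to Y^{n+1}$. The difference $hf-g\xi_{n+2}$ takes values in $\G\hh_nY$, and its class
$$\theta_{X,Y}(\xi)\in\HH(\cc_*X,\cc_*Y)$$
depends only on the homotopy class of $\xi$. It vanishes if and only if this homotopy class is induced by a map $X\to Y$. Moreover
\begin{equation}\label{derivation}
\theta_{X,Z}(\zeta\xi)=\zeta_*\theta_{X,Y}(\xi)+\xi^*\theta_{Y,Z}(\zeta).
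\end{equation}
\item If $\F(T)$ embeds in $\F(T')$, change of tree gives a fully faithful functor $\FF\colon\K_n(T)\to\K_n(T')$, natural isomorphisms $\HH(C,C')\cong\HH(\FF C,\FF C')$, and a functor on polyhedra which covers $\FF$ and preserves $\theta$.
\end{enumerate}

Let $\RR(C)$ be the set of polyhedra $X$ with $\cc_*X=C$, modulo the relation $\theta_{X,Y}(1)=0$. Adding a cochain to the top attaching map makes $\RR(C)$ a torsor under $\HH(C,C)$, and
\begin{equation}\label{affine}
\theta_{x+a,y+b}(\xi)=\theta_{x,y}(\xi)+\xi_*a-\xi^*b.
\end{equation}
In particular $g\in\Aut(C)$ acts on $\RR(C)$ by the rule $\theta_{x,gx}(g)=0$. This action is affine, and its linear part is the action $g\cdot a=g_*(g^{-1})^*a$ on $\HH(C,C)$. By (1) and (3), the proper homotopy types whose cellular complex is isomorphic to $C$ in $\K_n(T)$ correspond to the orbits in $\RR(C)$. In (4) we get an equivariant bijection $\RR(C)\cong\RR(\FF C)$.

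\section{Controlled algebra and trees of groups}\label{trees}

Fix a root vertex $v_0$ of $T$. For vertices we write $v\leq w$ if $v$ lies on the arc from $v_0$ to $w$, and $v\prec w$ if they are also adjacent. Let $|v|$ be the distance to the root. A \emph{tree of objects} $D$ in a category consists of objects $D_v$ and bonding morphisms $D_w\to D_v$ for $v\prec w$.

A non-decreasing unbounded function $\sigma$ on the non-negative integers with $\sigma(k)\leq k$ defines a \emph{shift} $s$, where $s(v)\leq v$ is the vertex with $|s(v)|=\sigma(|v|)$. Shifts preserve the order, and they are closed under composition and minima. We define morphisms of trees of objects by
$$\Hom(D,D')=\colim_s\Nat(D,D's).$$
Any functor can be applied vertexwise to trees of objects and their morphisms. Exact sequences of trees of groups will always consist of natural transformations and be exact at each vertex.

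If $\alpha$ and $w$ are finite-to-one maps from a set $A$ to the vertices and $w\leq\alpha$, then
\begin{equation}\label{shift}
s\alpha\leq w\quad\text{for some shift }s.
\end{equation}
Indeed, take $\sigma(k)=\min(\{k\}\cup\{|w(a)|\,;\,|\alpha(a)|\geq k\})$.

A map $\beta$ from a set $B$ to the vertices defines the \emph{free} tree of groups $F(B,\beta)_v=\Z\gen{b\,;\,\beta(b)\geq v}$. We call it \emph{locally finite} if $\beta$ is finite-to-one. Suppose that $F(A,\alpha)$ is locally finite. Given $\varphi\colon\Z\gen{A}\to\Z\gen{B}$, let $w(a)$ be the infimum of $\alpha(a)$ and of the $\beta(b)$ with $b$ occurring in $\varphi(a)$. By compactness of $T\cup\F(T)$, $\varphi$ is controlled if and only if $w$ is finite-to-one. By (\ref{shift}) this means that $\varphi$ defines a morphism $F(A,\alpha)\to F(B,\beta)$. Hence $\ab(T)$ is equivalent to the category of locally finite free trees of groups, and every tree of abelian groups $D$ defines a module
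$$\widehat{D}(\Z\gen{A}_\alpha)=\Hom(F(A,\alpha),D)=\colim_s\prod_{a\in A}D_{s\alpha(a)}.$$
This is the Brown--Grossman construction, compare \cite{BQ}. The formula shows that it is exact.

\begin{defn}
A tree of abelian groups $D$ has \emph{finite type} if all $D_v$ are countable and all the maps $\partial_v\colon\bigoplus_{v\prec w}D_w\to D_v$ have f.~g. kernel and cokernel.
\end{defn}

By the snake lemma, if two terms of a short exact sequence have finite type then so does the third.

\begin{lem}\label{dictionary}
A tree of groups of finite type has a resolution by locally finite free ones. The functor $D\mapsto\widehat D$ is an equivalence from trees of groups of finite type to f.~p. modules, and $\G\widehat D\cong\widehat{\G D}$ naturally.
\end{lem}

\begin{proof}
Choose finitely many elements of each $D_v$ which generate $\Coker\partial_v$, and let $D'\subset D$ be generated by all of them. Enumerate the elements of all the groups $D_v$. Modulo $D'$, the $k$-th one is a finite sum of images of elements lying at vertices $w$ with $|w|\geq k$. Adding these elements to the previous ones we get a surjection onto $D$ from a locally finite free tree of groups. Its kernel has finite type, so we can iterate.

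A presentation $F_1\to F_0\twoheadrightarrow D$ shows that $\widehat D$ is f.~p. and that $\Hom(D,D')$ and $\Hom(\widehat D,\widehat{D'})$ are both the kernel of $\widehat{D'}(F_0)\to\widehat{D'}(F_1)$. Conversely, a morphism $F(A,\alpha)\to F(B,\beta)$ in $\ab(T)$ becomes a natural transformation if we replace the source with the isomorphic object $F(A,s\alpha)$. Its cokernel has finite type by the snake lemma.

The last isomorphism is clear for $n\geq3$. If $F$ and $F'$ are free then so are $\Gamma F$ and $F\otimes F'$, with $\gamma(a)$ placed at the vertex of $a$, and with $[a,b]$ and $a\otimes b$ at the infimum of the vertices of $a$ and $b$. This is how $\Gamma_T$ and $\otimes_T$ are defined on free modules in \cite{Mu}. The functor $\Gamma_T$ is extended to f.~p. modules by right exactness, so the claim follows from the exact sequence $\Gamma F_1\oplus(F_1\otimes F_0)\to\Gamma F_0\twoheadrightarrow\Gamma D$.
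\end{proof}

Let $T_m$ be the union of $m$ rays issuing from $v_0$. A tree of groups over $T_m$ is a group $D_0$ with $m$ towers $D_0\leftarrow D^i_1\leftarrow D^i_2\leftarrow\cdots$. Passing to a subsequence in each tower does not change its isomorphism class.

A \emph{representation} $V$ of the $m$-subspace quiver $Q_m$ is a family of homomorphisms of abelian groups $V_i\to V_0$ $(1\leq i\leq m)$. It defines a tree of groups $cV$ with $V_0$ at the root and constant towers $V_i$. The functor $c$ is exact, and it is fully faithful since a natural transformation $cV\to(cV')s$ is determined by its components at the root and far out on each ray. When $cV$ has finite type we write simply $V$ for the module $\widehat{cV}$.

\chapter{Proper homotopy types over an arbitrary tree}\label{ch2}

Here we construct the invariant (b) of the introduction and prove that it is complete. The same argument shows that any classification by a natural class (a) forces the existence of a Pontrjagin--Steenrod invariant.

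\section{The Eilenberg--Mac Lane invariant}

For an abelian group $A$ let $K(A,n)$ be the simplicial set whose $q$-simplices are the normalized $n$-cocycles on $\Delta^q$ with values in $A$. Let $E(A)$ be its reduced normalized chain complex. It vanishes below degree $n$, and there are natural isomorphisms
$$H_nE(A)=A,\qquad H_{n+1}E(A)=0,\qquad H_{n+2}E(A)=\G A,$$
the last one being Whitehead's secondary boundary \cite{Wh50}.

\begin{defn}
The \emph{controlled Eilenberg--Mac Lane complex} of a f.~p. module $\MM=\widehat D$, with $D$ of finite type, is the complex of modules $E_T(\MM)=\widehat{E(D)}$.
\end{defn}

By Lemma \ref{dictionary} this is a functor of $\MM$, and its homology in degrees $n$, $n+1$, $n+2$ is $\MM$, $0$, $\G\MM$. An object $C$ of $\K_n(T)$ is a complex of projectives in these three degrees. So its chain homotopy classes into $E_T(\MM)$ form a natural exact sequence
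\begin{equation}\label{sequence}
0\to H^{n+2}(C,\G\MM)\stackrel{j}\To[C,E_T(\MM)]\stackrel{H_n}\To\Hom(H_nC,\MM)\to0.
\end{equation}
Here $j$ lifts a cochain to the $(n+2)$-cycles. The sequence comes from the Postnikov triangle of $E_T(\MM)$ truncated at degree $n+2$, the adjacent terms being $H^{n-1}(C,\MM)=0$ and $H^{n+3}(C,\G\MM)=0$.

Let $Y$ be an ordinary $CW$-complex with $Y^{n-1}=*$. Let $S(Y)$ be the reduced normalized complex of those singular simplices whose $(n-1)$-skeleton goes to the base point. It computes the reduced homology of $Y$. Put
$$S'_k(Y)=\{z\in S_k(Y^k)\,;\,dz\in S_{k-1}(Y^{k-1})\}.$$
The homology of $S'(Y)$ in degree $k$ is the image of $\tilde H_k(Y^k)\to\tilde H_k(Y^{k+1})$. Hence in the diagram
\begin{equation}\label{zigzag}
\tilde C_*^{\mathrm{cell}}(Y)\longleftarrow S'(Y)\subset S(Y)\To E(H_nY)
\end{equation}
the first arrow and the inclusion are quasi-isomorphisms. The last arrow comes from the simplicial map which sends a simplex to the cocycle formed by the homology classes of its $n$-faces. The diagram is natural for cellular maps. It induces the identity on $H_n$ and, by naturality of Whitehead's exact sequence, the secondary boundary on $H_{n+2}$.

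\begin{lem}\label{subcomplexes}
An $A^2_n$-polyhedron $X$ determines a tree $X_\bullet$ of subcomplexes of $X/T$, functorially for proper cellular maps under $T$. The cellular chains of $X_\bullet$ are locally finite free, and the associated complex of modules is $\cc_*X$.
\end{lem}

\begin{proof}
Assign to each cell outside $T$ a vertex nearest to its base point. Let $h(e)$ be the infimum of the vertices of the cells in the smallest subcomplex of $X/T$ containing $e$. The cells with $h(e)\geq v$ form, with the base point, a subcomplex $X_v$.

Closed cells are connected and form a locally finite family. So if the vertices of a sequence of cells tend to an end, then the closed cells tend to that end, and so do any closed cells meeting them. As $X$ is finite-dimensional, it follows that $h$ is finite-to-one. This gives the statement on chains.

Given $f\colon X\to Y$, let $w(e)$ be the infimum of $h(e)$ and of the $h(e')$ for the cells $e'$ of $Y$ outside $T$ which meet $f(\bar e)$. Since $f$ is proper and fixes the ends, the same argument shows that $w$ is finite-to-one. By (\ref{shift}) there is a shift with $sh\leq w$, and then $f(X_v)\subset Y_{s(v)}$ for all $v$.
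\end{proof}

\begin{defn}
Apply (\ref{zigzag}) to $X_\bullet$ and pass to modules. Since $\cc_*X$ is a bounded complex of projectives, we obtain a well-defined homotopy class
$$\phi_X\in[\cc_*X,E_T(\hh_nX)].$$
We call it the \emph{Eilenberg--Mac Lane invariant} of $X$. It is natural on $\mathbf{A}^2_n(T)$, by cellular approximation, and it induces the identity on $H_n$.
\end{defn}

\section{The proper homotopy classification of $A^2_n$-polyhedra}

\begin{defn}
An object of the category $\mathbf{E}^2_n(T)$ is a complex $C$ in $\K_n(T)$ with a class $\phi\in[C,E_T(H_nC)]$ inducing the identity on $H_n$. A morphism $(C,\phi)\to(C',\phi')$ is a morphism $\xi\colon C\to C'$ in $\K_n(T)$ with $E_T(H_n\xi)\phi=\phi'\xi$.
\end{defn}

\begin{thm}\label{general}
For every tree $T$ and every $n\geq2$, the functor
$$\mathbf{A}^2_n(T)\To\mathbf{E}^2_n(T)\colon X\mapsto(\cc_*X,\phi_X)$$
is full, is surjective on objects and reflects isomorphisms. In particular it induces a bijection on isomorphism classes.
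\end{thm}

The proof uses the following construction. Given $\xi\colon\cc_*X\to\cc_*Y$, let $B$ be $\cc_{n+2}X$ regarded as a complex in degree $n+2$, and let $\pi\colon\cc_*X\to B$ and $p\colon\cc_nY\to\hh_nY$ be the projections. Lift the cocycle which defines $\theta_{X,Y}(\xi)$ to a morphism $b\colon B\to\G\cc_nY=\Pi_{n+1}Y^n$. Let $P$ be the result of attaching $(n+2)$-cells to $Y^n$ along $b$. Then $\cc_*P=\cc_nY\oplus B$, with zero differential.

\begin{lem}\label{difference}
Let $G$ be a functor from f.~p. modules to complexes of modules, and let $\psi_X\in[\cc_*X,G(\hh_nX)]$ be natural on $\mathbf{A}^2_n(T)$. Then
$$G(H_n\xi)\psi_X-\psi_Y\xi=G(p)\,(\psi_P|_B)\,\pi.$$
\end{lem}

\begin{proof}
The polyhedron $Z=Y\cup_{Y^n}P$ has $\cc_*Z=\cc_*Y\oplus B$ and $\hh_nZ=\hh_nY$. By the choice of $b$, the chain map $(\xi,\pi)\colon\cc_*X\to\cc_*Z$ has zero obstruction. Hence $G(H_n\xi)\psi_X=\psi_Z(\xi,\pi)$. By naturality for $Y\subset Z\supset P$, the two components of $\psi_Z$ are $\psi_Y$ and $G(p)\psi_P|_B$.
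\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The class $\phi_P|_B$ lies in
$$[B,E_T(\cc_nY)]=\Hom(B,\G\cc_nY).$$
It is given by the secondary boundaries of the complexes $P_v$, which send each top cell to its attaching map. So it equals $b$, and Lemma \ref{difference} gives
$$E_T(H_n\xi)\phi_X-\phi_Y\xi=j\theta_{X,Y}(\xi).$$
Since $j$ is injective, the functor is full. For $\xi=1$ the formula says that $\phi_{x+a}=\phi_x+j(a)$. Hence by (\ref{sequence}) every class inducing the identity on $H_n$ is attained. Isomorphisms are reflected by fact (1) in Section \ref{obs}.
\end{proof}

\section{Pontrjagin--Steenrod invariants}

As in \cite[Section 5.3]{Mu}, let $\mathbf{P}^2_n(T)$ be the category of pairs $(C,\wp)$ with $C$ in $\K_n(T)$ and $\wp\in\HH(C,C)$, whose morphisms are the $\xi$ with $\xi_*\wp=\xi^*\wp'$. A \emph{natural class} is a family $\psi(X)\in H^{n+2}(X,\G\hh_nX)$ for which $X\mapsto(\cc_*X,\psi(X))$, $f\mapsto\cc_*f$ is a functor $\mathbf{A}^2_n(T)\to\mathbf{P}^2_n(T)$. It is a \emph{Pontrjagin--Steenrod invariant} if
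$$\theta_{X,Y}(\xi)=\xi_*\psi(X)-\xi^*\psi(Y)\quad\text{for all }\xi\colon\cc_*X\to\cc_*Y.$$
A \emph{coherent choice} on a full subcategory of $\K_n(T)$ is a family $x_C\in\RR(C)$ such that $\theta_{x_C,x_{C'}}(\xi)=0$ for all its morphisms $\xi\colon C\to C'$.

\begin{prop}\label{equivalent}
The following conditions are equivalent.
\begin{enumerate}
\item There is a coherent choice on $\K_n(T)$.
\item There is a Pontrjagin--Steenrod invariant.
\item For some natural class, the functor $\mathbf{A}^2_n(T)\to\mathbf{P}^2_n(T)$ induces a bijection on isomorphism classes.
\item For some natural class, this functor is essentially surjective.
\end{enumerate}
Coherent choices correspond bijectively to Pontrjagin--Steenrod invariants, and every such invariant satisfies (3).
\end{prop}

\begin{proof}
Given a coherent choice, put $\wp(X)=\theta_{X,x_C}(1)$, where $C=\cc_*X$. Applying (\ref{derivation}) to $1\xi=\xi1$ we see that $\wp$ is a Pontrjagin--Steenrod invariant. Conversely such an invariant satisfies $\wp(x+a)=\wp(x)+a$. So it has one zero on each $\RR(C)$, and these zeros form a coherent choice. Its functor is surjective on objects and full, and it reflects isomorphisms, so (3) holds. It remains to prove that (4) implies (2).

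Let $\psi$ be a natural class and let $\eta$ be the Hopf map, which generates $\G\Z$. The value of $\psi$ on $P_0=T\vee(S^n\cup_\eta e^{n+2})$ is $k\eta$ for an integer $k$, which we take in $\{0,1\}$ if $n\geq3$. We claim that $\psi(P)=kb$ whenever $P$ has no $(n+1)$-cells and has top attaching map $b\colon B\to\G\cc_nP$.

A chain map between such polyhedra is realizable if it commutes with the attaching maps. Let $\Z\gen{A}$ be the group underlying $\cc_nP$. For $z\in\G\Z\gen{A}$ let $u(z)\in\G\Z\gen{A}$ be the value of $\psi$ on $P^n\cup_ze^{n+2}$. By naturality $\psi(P)(e)=u(b(e))$ for every element $e$ of the group underlying $B$. Applied to a polyhedron with two top cells, this shows that $u$ is additive. For $a\in\Z\gen{A}$ the map $P_0\to P^n\cup_{a\circ\eta}e^{n+2}$ gives $u(a\circ\eta)=k(a\circ\eta)$. The elements $a\circ\eta$ generate $\G\Z\gen{A}$, so the claim follows.

Lemma \ref{difference}, with $G=\G$ placed in degree $n+2$, now gives
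$$\xi_*\psi(X)-\xi^*\psi(Y)=k\,\theta_{X,Y}(\xi).$$
If $\psi$ satisfies (4), its value on some element of $\RR(\cc_*P_0)$ generates $\G\Z$. By the claim this value is divisible by $k$. Thus $k=\pm1$, and $k\psi$ is a Pontrjagin--Steenrod invariant.
\end{proof}

\chapter{Reduction to the subspace quiver}\label{ch3}

In this chapter $T=T_m$. We show that the obstruction operator is determined by its values on representations of $Q_m$ in f.~g. abelian groups, and we relate these values to ordinary homotopy theory. We use two results on $\Ext^2$ which are proved in Section \ref{exts}.

\section{Reduction functors}

\begin{defn}
A functor $t\colon\mathbf{B}\to\mathbf{B}'$ between full subcategories of $\K_n(T)$ is a \emph{reduction} if there are maps $\rho\colon\RR(tC)\to\RR(C)$ and natural homomorphisms $\rho\colon\HH(tC,tC')\to\HH(C,C')$ such that
$$\theta_{\rho x,\rho y}(\xi)=\rho\,\theta_{x,y}(t\xi)$$
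for all $\xi\colon C\to C'$ in $\mathbf{B}$, $x\in\RR(tC)$ and $y\in\RR(tC')$.
\end{defn}

Taking $\xi=1$ we get $\rho(x+a)=\rho x+\rho a$. Reductions are closed under composition. A coherent choice $x$ on $\mathbf{B}'$ gives the coherent choice $\rho x_{tC}$ on $\mathbf{B}$.

\begin{thm}\label{reduction}
For all $n\geq2$ there is a reduction from $\K_n(T_m)$ to the category of representations $U$ given by subgroups $U_i$ of a f.~g. abelian group $U_0$ such that
\begin{equation}\label{rigid}
U_0=\sum_{j\neq0,i}U_j\qquad(1\leq i\leq m).
\end{equation}
For $n\geq3$ there is also a reduction from $\K_n(T_m)$ to the category of finite-dimensional representations of $Q_m$ over $\FF_2$.
\end{thm}

Each step of the proof is an application of the next lemma.

\begin{lem}\label{step}
A functor $t\colon\mathbf{B}\to\mathbf{B}'$ is a reduction if one of the following holds.
\begin{enumerate}
\item There is a natural morphism $\epsilon\colon tC\to C$ such that $\epsilon^*\colon\HH(C,C')\to\HH(tC,C')$ is bijective for all $C,C'$ in $\mathbf{B}$.
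\item There is a natural morphism $\epsilon\colon C\to tC$ such that $\epsilon_*\colon\HH(C,C')\to\HH(C,tC')$ is bijective for all $C,C'$ in $\mathbf{B}$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), by (\ref{affine}) there is a unique $\rho x$ with $\theta_{x,\rho x}(\epsilon)=0$. Applying (\ref{derivation}) to $\xi\epsilon=\epsilon(t\xi)$ we get $\epsilon^*\theta_{\rho x,\rho y}(\xi)=\epsilon_*\theta_{x,y}(t\xi)$, so we take $\rho=(\epsilon^*)^{-1}\epsilon_*$. In case (2) we define $\rho x$ by $\theta_{\rho x,x}(\epsilon)=0$ and take $\rho=(\epsilon_*)^{-1}\epsilon^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
\emph{Step 1.} The natural morphism $C\to H_nC$ satisfies (2). This reduces $\K_n(T_m)$ to f.~p. modules, that is, to trees of groups $D$ of finite type.

\emph{Step 2.} Let $(tD)^i_j$ be the image of $\lim D^i_\bullet\to D^i_j$, and let $(tD)_0$ be the sum of the images of these $m$ limits in $D_0$. This is functorial, since shifts do not change the limits. All the maps $\partial_v$ of $tD$ are onto, and their kernels are contained in those of $D$. So $tD$ and $N=D/tD$ have finite type. The towers of $tD$ are surjective and have the same limits as those of $D$, hence $\lim N^i_\bullet=0$ by the $\lim$-$\lim^1$ sequence. By Proposition \ref{pd1}, $\Ext^k(\widehat N,-)=0$ for $k\geq2$. Thus $tD\subset D$ satisfies (1).

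\emph{Step 3.} Suppose that all the $\partial_v$ of $D$ are onto. Let $V_0=D_0$ and let $V_i$ be the common image of the groups $D^i_j$ in $D_0$. Then $cV$ has finite type and there is a natural surjection $D\to cV$. Let $N$ now be the kernel of $\G D\to\G cV$. The functor $\G$ preserves surjections and the towers of $\G cV$ are constant, so the towers of $N$ are surjective. Moreover $N_0=0$. By Proposition \ref{ext2} (1), $\Ext^2(\MM,\widehat N)=0$ for all f.~p. $\MM$. Since $\Ext^3(\MM,-)=0$, the morphism $D\to cV$ satisfies (2).

\emph{Step 4.} For $V$ as above, the kernel of $\bigoplus_{i\geq1}V_i\to V_0$ is f.~g. Let $U_i\subset V_i$ be its $i$-th projection and $U_0=\sum U_i$. Then $U$ is f.~g., functorial in $V$, and satisfies (\ref{rigid}). The map $\bigoplus V_i/U_i\to V_0/U_0$ is injective: if $\sum x_i=\sum u_i$ with $x_i\in V_i$ and $u_i\in U_i$, then $(x_i-u_i)_i$ lies in the kernel, so $x_i\in U_i$. By Proposition \ref{ext2} (2), $\HH(V/U,V')=0$ for all $V'$. Hence $U\subset V$ satisfies (1). This proves the first statement.

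\emph{Step 5.} If $n\geq3$ then $U\to U/2$ satisfies (2), because it becomes an isomorphism after applying $\G$.
\end{proof}

\section{Diagrams of ordinary Moore spaces}

Let $V$ be a representation of $Q_m$ in f.~g. abelian groups. A \emph{Moore diagram} for $V$ is a diagram $u_i\colon Y_i\to Y_0$ $(1\leq i\leq m)$ in the ordinary pointed homotopy category, where the $Y_i$ are simply connected Moore spaces of degree $n$ and $H_nY=V$. Morphisms of Moore diagrams are natural transformations in the homotopy category.

\begin{prop}\label{telescope}
\begin{enumerate}
\item One can assign to each Moore diagram $Y$ for $V$ an element $x_Y\in\RR(V)$, in such a way that $\theta_{x_Y,x_{Y'}}(f)=0$ whenever $f\colon V\to V'$ is induced by a morphism $Y\to Y'$.
\item For each $x\in\RR(V)$ there is a Moore diagram for $V$ on which all the endomorphisms $f$ with $\theta_{x,x}(f)=0$ are realized.
\end{enumerate}
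\end{prop}

\begin{proof}
(1) Choose finite models of the $Y_i$ with one $0$-cell and all other cells in dimensions $n$ and $n+1$, and cellular maps $u_i$. Glue $Y_i\times[0,\infty)$ to $Y_0$ along $u_i$, and subdivide at the integers. This \emph{telescope} is an $A^2_n$-polyhedron whose base rays form $T_m$. The cellular chains of the whole space and of the subcomplexes $Y_i\times[j,\infty)$, relative to the base tree, form a locally finite free resolution of $cV$. So the telescope defines an element $x_Y\in\RR(V)$.

Given a morphism $(h_i)\colon Y\to Y'$, use $h_0$ on $Y_0$ and $h_i\times1$ on $Y_i\times[1,\infty)$. Pointed homotopies $h_0u_i\simeq u_i'h_i$ extend these over $Y_i\times[0,1]$ to a proper map of telescopes under $T_m$. It induces $f$ at the root and far out on each ray, so it induces $cf$.

(2) Moore diagrams for $V$ exist, so $x=x_Y+a$ for some $Y$. We first represent $a$ by a cochain of finite support. On the $i$-th ray the top cells are $e\times[j,j+1]$, with $e$ an $(n+1)$-cell of $Y_i$. For $j$ beyond some $j_0$, a given representative of $a$ takes values in $\G V_i$ on these cells. Define an $(n+1)$-cochain which vanishes except on the cells $e\times\{j\}$ with $j>j_0$. Choose its values there in $\G V_i$, by induction on $j$, so that its coboundary agrees with the representative on $e\times[j,j+1]$ for all $j>j_0$. Subtracting this coboundary leaves a cochain of finite support.

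Thus $x$ is represented by a polyhedron $X$ obtained from the telescope by changing finitely many attaching maps. Its $i$-th end has a neighbourhood $Y_i\times[j_1,\infty)$. The space $X/T_m$ is simply connected and has the same cellular chains as before, so it is a Moore space for $V_0$. The maps $Y_i\times\{j\}\to X/T_m$, for $j\geq j_1$, form a Moore diagram for $V$ which is independent of $j$. A proper self-map of $X$ under $T_m$ sends $Y_i\times\{j\}$ into $Y_i\times[j_1,\infty)$ for large $j$. It therefore defines an endomorphism of this diagram, with the same effect on $V$.
\end{proof}

\chapter{Pontrjagin--Steenrod invariants and the number of ends}\label{ch4}

This chapter contains the main theorem and its consequences for the number of proper homotopy types.

\section{The range of existence}

\begin{thm}\label{main}
Let $T$ be a tree and $n\geq2$. There is a natural class $\wp$ such that
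$$\mathbf{A}^2_n(T)\To\mathbf{P}^2_n(T)\colon X\mapsto(\cc_*X,\wp(X))$$
induces a bijection on isomorphism classes if and only if
\begin{enumerate}
\item $n=2$ and $T$ has at most $2$ ends, or
\item $n\geq3$ and $T$ has at most $4$ ends.
\end{enumerate}
These are also exactly the cases in which a Pontrjagin--Steenrod invariant exists.
\end{thm}

By Proposition \ref{equivalent} we have to decide when $\K_n(T)$ has a coherent choice. By fact (4) in Section \ref{obs}, a coherent choice for $T'$ gives one for $T$ whenever $\F(T)$ embeds in $\F(T')$. So the theorem follows from Propositions \ref{two}, \ref{three}, \ref{four} and \ref{five} below.

\begin{rem}
Muro's characteristic class $\{\theta\}$ in cohomology of categories is defined on all bounded complexes in degrees $\geq n$, with homotopy systems in place of polyhedra \cite[Section 2.5]{Mu}. It vanishes if and only if there is a coherent choice on that category. Step 1 in the proof of Theorem \ref{reduction} applies there without change. Hence $\{\theta\}=0$ exactly in cases (1) and (2).
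\end{rem}

\section{Pontrjagin invariants}

In this section $n=2$.

\begin{prop}\label{two}
For $m\leq2$ there is a coherent choice on $\K_2(T_m)$.
\end{prop}

\begin{proof}
Condition (\ref{rigid}) says that $U=0$ if $m=1$, and that $U_0=U_1=U_2$ if $m=2$. So all bonding maps of $\Gamma cU$ are onto, and $\HH(-,U)=0$ on f.~p. modules by Proposition \ref{ext2} (1). Any choice on these representations is therefore coherent, and Theorem \ref{reduction} applies.
\end{proof}

In the next statement $\cup_X\in H^4(X,\otimes^2_T\hh_2X)$ is the cup-product invariant of \cite[Section 3.2]{Mu}, and $\tau_T\colon\Gamma_T\to\otimes^2_T$ is induced by $\gamma(a)\mapsto a\otimes a$.

\begin{cor}\label{coH}
Let $T$ have at most $2$ ends and let $\wp$ be a Pontrjagin invariant. Every $X$ with $\wp(X)=0$ is a co-H-space. Moreover $(\tau_T)_*\wp(X)=\cup_X$ for all $X$, and the chain cup-product of \cite[Section 3.4]{Mu} vanishes identically.
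\end{cor}

\begin{proof}
Let $X_C$ represent the coherent choice corresponding to $\wp$. The two inclusions $C\to C\oplus C$ are realizable, so there is an equivalence $X_C\vee X_C\to X_{C\oplus C}$ inducing the identity. Hence the diagonal of $C$ is induced by a map $\mu\colon X_C\to X_C\vee X_C$. The two projections of $\mu$ are self-equivalences. Composing $\mu$ with the wedge of their inverses we get a co-H-multiplication.

Co-H-spaces have zero cup-product invariant \cite[Section 3.5]{Mu}, and $(\tau_T)_*\theta_{X,Y}(1)=\cup_X-\cup_Y$ by \cite[Section 3.3]{Mu}. Taking $Y=X_C$ gives the formula. The chain cup-product of $C$ is the image of $\cup_{X_C}=0$ under a change of coefficients. It vanishes on any bounded complex by naturality for $C\to H_2C$, and in all degrees because it commutes with suspension.
\end{proof}

\begin{prop}\label{three}
There is a finite-dimensional representation $V$ of $Q_3$ over $\FF_2$ with an automorphism which has no fixed point in $\RR(V)$. In particular $\K_2(T_3)$ has no coherent choice.
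\end{prop}

\begin{proof}
Let $U=\FF_2[g]/(N)$, where $N=1+g+g^2+g^3=(1+g)^3$. Let $V_1=V_2=V_3=U$ map to $V_0=U\oplus U$ by the two inclusions and the diagonal. Then $g$ acts on $V$. If it has a fixed point in $\RR(V)$, then by Proposition \ref{telescope} (2) it is induced by an endomorphism $(h_i)$ of a Moore diagram $Y$. We identify $Y_0$ with $Y_1\vee Y_2$ by the equivalence $(u_1,u_2)$. Then $u_3h_3\simeq(h_1\vee h_2)u_3$.

Each $Y_i$ is equivalent to the suspension of a wedge of projective planes. By the Bott--Samelson theorem, $A_*(Y_i)=H_*(\Omega Y_i;\FF_2)$ is a tensor algebra on classes $a_k$ of degree $1$ and $b_k$ of degree $2$, with reduced coproduct $\bar\Delta b_k=a_k\otimes a_k$. We have $A_1(Y_i)=V_i$ naturally, and $h_1\vee h_2$ preserves the decomposition
$$A_2(Y_0)=A_2(Y_1)\oplus A_2(Y_2)\oplus A_1(Y_1)A_1(Y_2)\oplus A_1(Y_2)A_1(Y_1).$$
Let $r\colon A_2(Y_3)\to U\otimes U$ be $(u_3)_*$ followed by the projection onto the third summand. It satisfies $r(aa')=a\otimes a'$ and $r(h_3)_*=(g\otimes g)r$. So $\Ker r$ is an $h_3$-invariant complement of the decomposable elements.

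Let $\Sigma\subset U\otimes U$ be the space of symmetric tensors. Let $\nu\colon\Sigma\to U$ be the natural linear map with $\nu(a\otimes a)=a$, which kills the tensors $a\otimes a'+a'\otimes a$. The map $\nu\bar\Delta\colon A_2(Y_3)\to U$ kills the decomposables and sends $b_k$ to $a_k$, so it is bijective on $\Ker r$. Therefore $\bar\Delta$ gives a $g$-equivariant section $\sigma$ of $\nu$.

Let $e\in U$ be the generator. Then $\sigma(e)=e\otimes e+w$ with $w\in\Ker\nu$. Since $\Ker\nu$ has dimension $3$ and $g$ is unipotent, $Nw=0$. Hence
$$0=\sigma(Ne)=N(e\otimes e)=\sum_{k=0}^3g^ke\otimes g^ke.$$
But $e,ge,g^2e$ is a basis of $U$ and $g^3e=e+ge+g^2e$. So the coefficient of $e\otimes ge$ in this sum is $1$, a contradiction.
\end{proof}

\begin{rem}\label{credit}
The representation $V$ is the sum of three copies of the $3$-subspace whose Moore spaces are shown in \cite[Section 5.4]{Mu} not to be co-H-spaces. That result and the first paragraph of the proof of Corollary \ref{coH} give another proof that there is no coherent choice. The stronger statement above is needed for Theorem \ref{count}. The map $u_3$ is in effect a co-H-multiplication on an ordinary Moore space; these are studied in \cite{AG,Mu05}.
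\end{rem}

\section{Steenrod invariants}\label{stable}

In this section $n\geq3$. A \emph{lattice} is a representation $L$ of $Q_m$ in f.~g. free abelian groups. As $n-1\geq2$, these groups form a category equivalent to the pointed homotopy category of finite wedges of $(n-1)$-spheres. Smashing with the real projective plane we get a Moore diagram for $L/2$ which is functorial in $L$. So Proposition \ref{telescope} (1) gives elements $x_L\in\RR(L/2)$ such that
\begin{equation}\label{lattice}
\theta_{x_L,x_{L'}}(f/2)=0\quad\text{for all }f\colon L\to L'.
\end{equation}

\begin{prop}\label{four}
There is a coherent choice on $\K_n(T_4)$.
\end{prop}

\begin{proof}
By Proposition \ref{lift4} we can write each finite-dimensional representation of $Q_4$ over $\FF_2$ as $L/2$, in such a way that all morphisms lift. By (\ref{lattice}) the $x_L$ form a coherent choice on these representations. Now apply Theorem \ref{reduction}.
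\end{proof}

\begin{prop}\label{five}
There is no coherent choice on $\K_n(T_5)$.
\end{prop}

\begin{proof}
Let $M=S^n\cup_2e^{n+1}$. The group $\{M,M\}$ of stable self-maps is cyclic of order $4$, generated by the identity \cite{Bar}. A Moore space $Y$ for a finite-dimensional $\FF_2$-vector space is equivalent to a wedge of copies of $M$. Hence $\{M,Y\}$ is a free $\Z/4$-module, and homology gives a natural isomorphism $\{M,Y\}/2\cong H_nY$.

Suppose that there is a coherent choice, and let $V$ be any finite-dimensional representation of $Q_5$ over $\FF_2$. By Proposition \ref{telescope} (2) there is a Moore diagram for $V$ on which all endomorphisms are realized. Applying $\{M,-\}$ we obtain a lift of $V$ to free $\Z/4$-modules to which all endomorphisms lift. This contradicts Proposition \ref{nolift}.
\end{proof}

\section{The number of proper homotopy types}

\begin{thm}\label{count}
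Suppose that $n\geq3$ and $T$ has finitely many ends, or that $n=2$ and $T$ has at most $2$ ends. For each $C$ in $\K_n(T)$, the proper homotopy types of $A^2_n$-polyhedra with cellular complex homotopy equivalent to $C$ are in bijection with
$$H^{n+2}(C,\G H_nC)/\Aut(C).$$
If $n=2$ and $T$ has at least $3$ ends, there is a $C$ for which this orbit set is finite and strictly larger than the set of proper homotopy types.
\end{thm}

\begin{proof}
We must compare the affine action of $G=\Aut(C)$ on $\RR(C)$ with the linear action on $W=\HH(C,C)$. For $n=2$ and at most $2$ ends, a coherent choice is a fixed point of $G$, so the two actions are isomorphic.

Let $n\geq3$. We may assume that $T=T_m$. Let $t$ be the second reduction of Theorem \ref{reduction}, and $V=tC$. By Proposition \ref{ext2} (2), $W_1=\rho\HH(V,V)$ is a finite $G$-invariant subgroup of $W$. Identify $\RR(C)$ with $W$ by taking an origin in $\rho\RR(V)$, so that $\rho\RR(V)=W_1$. By Proposition \ref{lift1} and (\ref{lattice}), for each $g\in G$ the automorphism $tg$ has a fixed point in $\RR(V)$. So $g$ has an affine fixed point $w_g\in W_1$, and its affine action is
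$$w\mapsto g\cdot(w-w_g)+w_g.$$
Thus the two actions agree on $W/W_1$. Let $\omega$ be a coset of $W_1$, with stabilizer $G_\omega$. The two actions of $G_\omega$ on the finite set $\omega$ factor through a common finite quotient. Each $g\in G_\omega$ has the same number of fixed points in $\omega$ for both, since translation by $w_g$ conjugates one permutation into the other. By Burnside's lemma they have the same number of orbits in $\omega$. Letting $\omega$ run over representatives of the $G$-orbits in $W/W_1$, we obtain the bijection.

For the last statement we may assume that $T=T_3$, by fact (4) in Section \ref{obs}. Take $C=V$ as in Proposition \ref{three}. Then $G$ and $W$ are finite. Each $g\in G$ has either no affine fixed point, or as many affine as linear ones. The first alternative occurs, while $0$ is always a linear fixed point. So Burnside's lemma gives a strict inequality.
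\end{proof}

In particular, in the first two cases of the theorem, the proper Moore spaces of degree $n$ with homology $\MM$ are counted by $\Ext^2(\MM,\G\MM)/\Aut(\MM)$.

\chapter{Algebraic computations}\label{ch5}

This chapter supplies the algebraic results used in Chapters \ref{ch3} and \ref{ch4}. It depends only on Chapter \ref{ch1}.

\section{Some $\Ext^2$ groups}\label{exts}

\begin{prop}\label{ext2}
\begin{enumerate}
\item If $D$ has finite type and all bonding maps of $D'$ are onto, then $\Ext^2(\widehat D,\widehat{D'})=0$.
\item If $V$ and $V'$ are representations of $Q_m$ and $cV$ has finite type, then $\Ext^2(\widehat{cV},\widehat{cV'})$ is the cokernel of the difference map
$$\prod_{i=0}^m\Ext_\Z(V_i,V_i')\To\prod_{i=1}^m\Ext_\Z(V_i,V_0').$$
In particular it vanishes if $\bigoplus_{i\geq1}V_i\to V_0$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Free trees of groups are projective in the abelian category of trees of groups and natural transformations. So the resolution in Lemma \ref{dictionary} shows that $\Ext^2(\widehat D,\widehat{D'})$ is the colimit over $s$ of the groups $\Ext^2(D,D's)$ computed in that category.

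Let $P_v(A)$ have the value $A$ at the vertices $\leq v$, with identity bonding maps, and $0$ elsewhere. The functor $P_v$ is exact and left adjoint to evaluation at $v$. The standard exact sequence
$$0\to\bigoplus_{v\prec w}P_v(D_w)\to\bigoplus_vP_v(D_v)\to D\to0$$
therefore identifies $\Ext^2(D,D's)$ with the cokernel of the difference map
\begin{equation*}\tag{a}
\prod_v\Ext_\Z(D_v,D'_{s(v)})\To\prod_{v\prec w}\Ext_\Z(D_w,D'_{s(v)}).
\end{equation*}

In case (1) each map $\Ext_\Z(D_w,D'_{s(w)})\to\Ext_\Z(D_w,D'_{s(v)})$ is onto. So we can construct preimages under (a) by induction on the distance to the root.

In case (2) let $k$ be the largest level which $s$ sends to the root. An element of the target of (a) has a component $y^i_j$ for the edge from level $j$ to level $j+1$ on the $i$-th ray. It lies in $\Ext_\Z(V_i,V'_0)$ for $j\leq k$, and in $\Ext_\Z(V_i,V'_i)$ for $j>k$. Solving along each ray we see that $y\mapsto(\sum_{j\leq k}y^i_j)_i$ identifies the cokernel of (a) with the one in the statement. These identifications are compatible with changes of $s$. The last claim holds because $\Ext_\Z(-,V'_0)$ takes injections to surjections.
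\end{proof}

\begin{prop}\label{pd1}
Let $N$ be a tree of groups of finite type over $T_m$ with $\lim N^i_\bullet=0$ for all $i$. Then $\widehat N$ has projective dimension at most $1$.
\end{prop}

The proof needs an integral version of Mackey's construction of dual bases in countable dimension \cite{Ma}.

\begin{lem}\label{mackey}
Let $R_1\supset R_2\supset\cdots$ be countable free abelian groups such that each $R_j/R_{j+1}$ is f.~g. free and $\lim R_j/p=0$ for all primes $p$. Then there are indices $1=j_1<j_2<\cdots$ and f.~g. subgroups $S_r$ with $R_{j_r}=\bigoplus_{q\geq r}S_q$ for all $r$.
\end{lem}

\begin{proof}
Let $S$ be a f.~g. direct summand of $R_j$. For each $p$ the spaces $R_l/p$ $(l\geq j)$ form a decreasing sequence of subspaces of $R_j/p$ with zero intersection. As $S/p$ is finite, $S\to R_j/R_l$ is injective mod $p$ for all large $l$. Once it is injective mod $2$, it is injective mod $p$ for all but finitely many $p$. So for large $l$ it is injective modulo every prime, hence split injective. It follows that $R_j=S'\oplus R_l$ for some f.~g. $S'\supset S$.

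Now enumerate the elements of $R_1$. Suppose that $R_1=S_1\oplus\cdots\oplus S_{r-1}\oplus R_{j_r}$. Choose a f.~g. summand $S$ of $R_{j_r}$ containing the last component of the $r$-th element. By the previous paragraph $R_{j_r}=S_r\oplus R_{j_{r+1}}$ with $S\subset S_r$. Then $R_1=\bigoplus_qS_q$. The subgroup $R_{j_r}$ contains the $S_q$ with $q\geq r$ and meets the sum of the others trivially, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pd1}]
We first arrange that all $\Ker\partial_v$ are torsion-free. The torsion subgroups $G^i_j$ of the kernels of $N^i_j\to N_0$ are finite. They form towers with zero limit, so for each $j$ some bonding map $G^i_l\to G^i_j$ is zero. Putting $G_0=0$ we get $\widehat G=0$. Towers of finite groups have zero $\lim^1$, so we may replace $N$ with $N/G$. Then the maps $N^i_j\to N_0$, and hence all bonding maps, are injective on torsion. The torsion subgroups of the kernels of $\bigoplus_iN^i_j\to N_0$ now form a tower of finite groups with injective maps and zero limit. So they vanish for large $j$, and it suffices to discard finitely many levels.

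Take an exact sequence $0\to R\to F\to N\to0$ with $F$ locally finite free. By the snake lemma $\partial^R_v$ is injective and there is an exact sequence
$$0\to\Ker\partial_v^N\to\Coker\partial^R_v\to\Coker\partial_v^F.$$
So $\Coker\partial^R_v$ is f.~g. free. In particular $R_0$ is the direct sum of the $R^i_1$ and a f.~g. free group. For each prime $p$ the kernel of $R/p\to F/p$ is the $p$-torsion $N[p]\subset N$. The towers of $N[p]$ and of $F/p$ have zero limit, hence so do those of $R/p$. Thus Lemma \ref{mackey} applies to each tower of $R$. After passing to subsequences $R$ is locally finite free, so $\widehat R$ is projective.
\end{proof}

\section{Lifting representations and their morphisms}

We consider a type of linear structure, such as $\Z[z]$-modules or representations of a quiver, and call lattices the objects whose underlying groups are f.~g. free. A class of lattices is \emph{complete} if every finite-dimensional object over $\FF_2$ is isomorphic to $L/2$ for some $L$ in the class, and $\Hom(L,L')\to\Hom(L/2,L'/2)$ is onto for all $L,L'$ in the class. To construct one it is enough to lift the indecomposable objects, with all morphisms between them, and take direct sums.

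\begin{lem}\label{polynomial}
There are complete classes of lattices for $\Z[z]$-modules, and for $\Z/2$-graded $\Z[z]$-modules with $z$ of odd degree.
\end{lem}

\begin{proof}
The indecomposables over $\FF_2$ have the form $\FF_2[z]/(\pi^k)$. In the ungraded case $\pi$ is irreducible. In the graded case $z$ is nilpotent or invertible by Fitting's lemma. So either $\pi=z$, with the generator in either degree, or $\pi=p(z^2)$ with $p\neq z$ irreducible. Choose one monic integral lift $\tilde\pi$ of each $\pi$, homogeneous in the graded case, and take the lattices $\Z[z]/(\tilde\pi^k)$.

Distinct polynomials $\pi$ are coprime, so there are no non-zero morphisms between the corresponding modules. A morphism $\FF_2[z]/(\pi^k)\to\FF_2[z]/(\pi^l)$ is multiplication by $h\pi^{\max(0,l-k)}$ for some polynomial $h$, homogeneous in the graded case. We lift it by lifting $h$.
\end{proof}

\begin{prop}\label{lift1}
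Let $g$ be an endomorphism of a finite-dimensional representation $V$ of $Q_m$ over $\FF_2$. There is a lattice $L$ with $L/2\cong V$ to which $g$ lifts.
\end{prop}

\begin{proof}
Letting $z$ act as $g$, the maps $V_i\to V_0$ become morphisms of $\FF_2[z]$-modules. Lift the modules and the morphisms by Lemma \ref{polynomial}.
\end{proof}

For the next result we recall some facts on the tame quiver $Q_4$, valid over any field \cite{DR}. Every indecomposable representation is preprojective, preinjective or regular. Those of the first two kinds lie on no cycle of non-zero non-invertible morphisms between indecomposables. The regular ones are partitioned into \emph{tubes}, and $\Hom$ and $\Ext^1$ vanish between different tubes. Let $S_{ij}$ be the indecomposable which is one-dimensional at $0$, $i$, $j$ and zero elsewhere. The three pairs $\{S_{12},S_{34}\}$, $\{S_{13},S_{24}\}$ and $\{S_{14},S_{23}\}$ lie in three different tubes.

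\begin{prop}\label{lift4}
There is a complete class of lattices for $Q_4$.
\end{prop}

\begin{proof}
Let $L$ and $L'$ be arbitrary lattices lifting indecomposables $V$ and $V'$. Consider the difference map
$$\delta\colon\prod_{i=0}^4\Hom(L_i,L'_i)\To\prod_{i=1}^4\Hom(L_i,L'_0).$$
Its kernel is $\Hom(L,L')$, and $\delta/2$ has kernel $\Hom(V,V')$ and cokernel $\Ext^1_{\FF_2Q_4}(V,V')$. If this last group vanishes then $\Coker\delta$ has odd order. In that case $\delta x=2y$ implies $y=\delta x'$ for some $x'$, and $x-2x'\in\Ker\delta$. So all morphisms $V\to V'$ lift. If both $\Hom(V,V')$ and $\Ext^1_{\FF_2Q_4}(V,V')$ are non-zero, then $V$ and $V'$ lie on a cycle through a summand of a non-split extension. Hence they are regular and belong to the same tube. It is therefore enough to treat each tube separately.

After permuting the four outer vertices we may assume that the tube contains none of $S_{12}$, $S_{23}$, $S_{14}$. The groups $\Hom(S_{ij},V)$ and $\Ext^1(S_{ij},V)$ are the kernel and cokernel of $V_i\oplus V_j\to V_0$. So for $V$ in the tube this map is bijective for each of the three pairs. Thus $V_0=V_1\oplus V_2$, and $V_3$ and $V_4$ are the graphs of maps $V_1\to V_2$ and $V_2\to V_1$. In other words $V$ is isomorphic to
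$$\Phi(U)=\big(U^0\oplus U^1;\ U^0,\ U^1,\ (1+z)U^0,\ (1+z)U^1\big)$$
for a $\Z/2$-graded $\FF_2[z]$-module $U$. The functor $\Phi$ is defined over $\Z$, commutes with reduction mod $2$, and is fully faithful. Applying it to the lattices of Lemma \ref{polynomial} we lift the tube with all its morphisms.
\end{proof}

\section{A $5$-subspace whose endomorphisms do not lift}

By a \emph{lift} of an algebra or a representation over $\FF_2$ we now mean one made of free $\Z/4$-modules whose reduction mod $2$ is the given one.

\begin{prop}\label{nolift}
There is a finite-dimensional representation $V$ of $Q_5$ over $\FF_2$ such that $\End(\tilde V)\to\End(V)$ is not onto for any lift $\tilde V$.
\end{prop}

We first encode the Fano plane in an algebra. Recall that a complete family of orthogonal idempotents in an algebra lifts to any lift of the algebra. The corresponding Peirce components are direct summands, so they are free $\Z/4$-modules lifting the original components.

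\begin{lem}\label{fano}
There is a finite-dimensional associative $\FF_2$-algebra $B$ which has no lift.
\end{lem}

\begin{proof}
Let $O=\FF_2$ and $W=\FF_2^3$. Let $p$ run over the seven one-dimensional subspaces of $W$, and $\ell$ over the seven two-dimensional ones. Let $B$ be the algebra of endomorphisms of
$$O\oplus\bigoplus_pp\oplus W\oplus\bigoplus_\ell W/\ell$$
generated by the projections $e_O,e_p,e_W,e_\ell$ onto the summands, the isomorphisms $a_p\colon O\to p$, the inclusions $b_p\colon p\to W$, and the quotient maps $c_\ell\colon W\to W/\ell$. Then $e_WBe_O=W$ and $e_\ell Be_O=W/\ell$, while $e_\ell Be_p=0$ if $p\subset\ell$.

Suppose that $\tilde B$ is a lift. Lift the idempotents, and lift the other generators within their Peirce components. The elements $\tilde p=\tilde b_p\tilde a_p$ of $\tilde W=\tilde e_W\tilde B\tilde e_O\cong(\Z/4)^3$ lift the seven non-zero vectors of $W$. Multiplication by $\tilde c_\ell$ is a surjective linear form $\tilde\ell\colon\tilde W\to\tilde e_\ell\tilde B\tilde e_O\cong\Z/4$. If $p\subset\ell$ then $\tilde e_\ell\tilde B\tilde e_p=0$, so $\tilde\ell(\tilde p)=0$. Hence $\Ker\tilde\ell$ is spanned by any two of the three vectors $\tilde p$ with $p\subset\ell$.

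Take the lifts of the coordinate vectors as a basis of $\tilde W$, rescaled by units so that the lift of $(1,1,1)$ has coordinates $(1,1,1)$. The lift of $(1,1,0)$ lies in the span of $(1,0,0)$ and $(0,1,0)$, and in the span of $(0,0,1)$ and $(1,1,1)$. So it is a unit multiple of $(1,1,0)$. The same holds for $(1,0,1)$ and $(0,1,1)$. These three vectors are coplanar mod $2$, so they are killed by a surjective form $(\lambda_1,\lambda_2,\lambda_3)$. From $\lambda_1+\lambda_2=\lambda_1+\lambda_3=\lambda_2+\lambda_3=0$ we get $2\lambda_i=0$ for all $i$, which contradicts surjectivity.
\end{proof}

The passage from algebras to $5$-subspaces in the following proof is a standard device, going back to Brenner \cite{Br}.

\begin{proof}[Proof of Proposition \ref{nolift}]
Let $1=\beta_1,\beta_2,\dots,\beta_r$ be a basis of $B$, and let $A=M_r(B)$, with matrix units $e_{ab}$. The algebra $A$ has no lift, since a corner of a lift would be a lift of $B$.

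We check that $A$ is generated by $x=\sum_{a<r}e_{a,a+1}$ and $y=\sum_j\beta_je_{rj}$. Suppose that the unital subalgebra which they generate contains all $e_{ab}$ with $b>k$. Then it contains
$$yx^{k-1}\Big(1-\sum_{b>k}e_{bb}\Big)=e_{rk}\qquad\text{and}\qquad x^{r-a}e_{rk}=e_{ak}.$$
By downward induction it contains all matrix units, and hence all the elements $e_{ar}ye_{jb}=\beta_je_{ab}$.

Let $V_0=A\oplus A$. Let $V_1$ and $V_2$ be the two summands, and let $V_3,V_4,V_5$ be the graphs of left multiplication by $1$, $x$ and $y$. An endomorphism of $V$ is given by a linear map $A\to A$ commuting with left multiplication by $x$ and $y$. So $\End(V)=A^{op}$.

Suppose that $\tilde E=\End(\tilde V)\to\End(V)$ is onto. Its kernel consists of the endomorphisms with image in $2\tilde V$, which are those killed by $2$. Each of them is a composite $\tilde V\to V\stackrel{f}\to V\cong2\tilde V$, and so equals $2\tilde f$ for any lift $\tilde f$ of $f$. Thus the kernel is $2\tilde E=\{e\in\tilde E\,;\,2e=0\}$. It follows that $\tilde E$ is a free $\Z/4$-module with $\tilde E/2=A^{op}$. Then $\tilde E^{op}$ is a lift of $A$, a contradiction.
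\end{proof}

\backmatter

\end{document}
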